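# A short proof of locality for tight binding insulators with point defects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortner, Thomas and Chen showed that the site energies of a tight binding insulator with a point defect are exponentially local, at a rate set by the perfect crystal and independent of the temperature. We give a short, self-contained proof for all temperatures and all orders of derivative. It rests on one weighted inequality, used twice. We also show by example that two claims about the constants in the original statement need correcting.

## 1. The theorem

### 1.1 Setting

We use the setting of [OTC]. The sets $\Lambda^{\rm ref},\Lambda\subset\mathbb R^d$ differ by finitely many points. A configuration $y_k=k+u_k$, $k\in\Lambda$, is *admissible* if

$$|y_k-y_n|\ge \mathfrak m>0\quad(k\ne n),\qquad \|Du\|^2:=\sum_{k,n}e^{-2\Upsilon|k-n|}|u_k-u_n|^2<\infty ,$$

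where $\Upsilon>0$ is fixed. The *reference crystal* ($\Lambda=\Lambda^{\rm ref}$, $u=0$) is admissible.

In [OTC] the set $\Lambda^{\rm ref}$ is left unspecified, with multi-lattices in mind, and a stronger form of the following property is quoted: for some $\theta=\theta(y)\in(0,1]$,

$$|y_k-y_n|\ge\theta|k-n|-\theta^{-1}.\tag{1}$$

We prove (1) for multi-lattices in §2.1. For other reference sets we count it as part of admissibility.

The Hamiltonian $H=H(y)$ on $\ell^2(\Lambda;\mathbb C^{N_b})$ has real blocks $H_{kn}=h_{kn}(y_k-y_n)$. The $h_{kn}$ are $C^\nu$ and satisfy

$$h_{kn}(\xi)=h_{nk}(-\xi)^T,\qquad \|\partial^\alpha h_{kn}(\xi)\|\le h\,e^{-\gamma|\xi|}\quad(|\alpha|\le\nu).$$

The entrywise bounds of [OTC] give this with $h=N_b\max h_i$ and $\gamma=\min\gamma_i$. We call $d,N_b,h,\gamma,\mathfrak m$ the *model constants*.

Let $H^{\rm ref}$ be the Hamiltonian of the reference crystal and $\Sigma=\sigma(H^{\rm ref})$. The chemical potential $\mu$ lies in a bounded gap of $\Sigma$, the *reference gap*. Its length is $\mathsf g$, and $\mathsf d=\operatorname{dist}(\mu,\Sigma)$. The site energies at inverse temperature $\beta$ are

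$$G^\beta_\ell=\operatorname{tr}\,[g^\beta(H-\mu)]_{\ell\ell},\qquad g^\beta(x)=-\tfrac2\beta\log(1+e^{-\beta x}),\qquad g^\infty(x)=2\min\{x,0\}.$$

When $\beta=\infty$ we assume $\mu\notin\sigma(H)$.

Fix $1\le j\le\nu$. Given sites $m_1,\dots,m_j$, let $\partial_i$ be the derivative in any one coordinate of $y_{m_i}$. Put $\partial_I=\prod_{i\in I}\partial_i$ and $\partial=\partial_1\cdots\partial_j$.

### 1.2 Previous results

Chen and Ortner [CO] and Chen, Lu and Ortner [CLO] proved exponential locality for $\beta<\infty$, at a rate that degenerates as $\beta\to\infty$. The main result of Ortner, Thomas and Chen [OTC, Theorems 4 and 5] is the bound

$$|\partial G_\ell^\beta|\le C(\ell,\mathbf m)\,e^{-\eta_j\sum_i|y_\ell-y_{m_i}|},\tag{2}$$

with the following properties.

- **(i)** The exponent is $\eta_j=c\min\{1,\mathsf d\}$ for $\beta<\infty$ and $\eta_j=c\min\{1,\mathsf g\}$ for $\beta=\infty$. Here $c$ depends only on $j$ and the model constants.
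- **(ii)** The prefactor is bounded in $\ell,\mathbf m$. If these sites lie in a ball of fixed radius whose centre tends to infinity, it converges exponentially to the prefactor of the reference crystal.
- **(iii)** The prefactor is independent of $\beta$ if $\mu\notin\sigma(H)$, and is a multiple of $\beta^{j-1}$ otherwise. Here $\beta\ge\beta_0>0$, as in [OTC, Lemma 7].

Thomas [T] extended this to self-consistent models by the same method, a Combes–Thomas estimate combined with the Woodbury identity. I know of no simpler proof of (i)–(iii). Related decay estimates that tolerate isolated eigenvalues are known for Green matrices of block Jacobi operators [JNS] and for spectral projectors of banded matrices [BR].

### 1.3 Statement

If $\beta<\infty$, put $E=\mu$. If $\beta=\infty$, let $E$ be any point of the reference gap such that the closed interval between $\mu$ and $E$ misses $\sigma(H)$. The choice $E=\mu$ is always possible. Put

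$$\delta=\min\{1,\operatorname{dist}(E,\Sigma)\},\qquad 
\kappa_\beta=\begin{cases}1,&\mu\notin\sigma(H),\\ (1+\beta)^{j-1},&\mu\in\sigma(H).\end{cases}$$

**Theorem.** *Let $y$ be admissible and $0<\beta\le\infty$. For all $\ell,m_1,\dots,m_j\in\Lambda$,*

$$|\partial G^\beta_\ell|\le\Big(C\delta^{-j-1}+K\kappa_\beta\, e^{-\eta|y_\ell|}\Big)\,e^{-\eta\max_i|y_\ell-y_{m_i}|},\qquad \eta=c\delta .\tag{3}$$

*The constants $c,C>0$ depend only on $j$ and the model constants. The constant $K$ is independent of $\beta,\ell,m_1,\dots,m_j$, and $K=0$ for the reference crystal.*

This gives (2) with $\eta_j=\eta/j$ and with the bracket as prefactor. Since $|y_\ell|$ grows at least linearly in $|\ell|$ by (1), property (ii) follows, with reference prefactor $C\delta^{-j-1}$. Property (iii) and the finite-temperature case of (i) can be read off.

Two claims in [OTC] are false as printed. The theorem gives their corrected forms.

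**The zero-temperature exponent.** The proof in [OTC] uses a contour at distance $\mathsf g/2$ from $\Sigma$, which can cross the reference gap only at its midpoint. It thus tacitly assumes that no eigenvalue of $H$ lies between $\mu$ and that midpoint. Under this assumption, (3) gives the printed exponent $c\min\{1,\mathsf g\}$.

More generally, (3) gives that exponent whenever $E$ can be taken in the middle third of the gap. For arbitrary $\mu$ and $y$, it gives that exponent with $c$ replaced by $c\,\mathsf d/\mathsf g$, which is still independent of $y$. Example 1 shows that some such loss is unavoidable.

**The constant in (iii).** In [OTC] the coefficient of $\beta^{j-1}$ is said to depend only on $j$ and the model constants. Example 2 shows that it must also depend on $y$.

### 1.4 What is new

The main contribution is the proof.

| Task | In [OTC] | Here |
|---|---|---|
| Resolvent bound | Combes–Thomas lemma, three-term splitting of $H$, Woodbury identity | Inequality (6), used twice |
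| Derivatives | Multiple lattice sums for $j=1,2$; $j>2$ omitted | One product inequality for all $j$ |
| Continuation of $g^\beta$ | Two lemmas on branches of the logarithm | The bound (8) |
| The case $\mu\in\sigma(H)$ | Differentiation of eigenpairs, order by order | One small circle |

The estimate is also stronger. The convergence in (ii) is uniform in $m_1,\dots,m_j$. The reference prefactor is of order $\delta^{-j-1}$, where [OTC] obtains $\delta^{-2d-2}$ for $j=1$ and $\delta^{-4d-3}$ for $j=2$.

Conjugation by exponential weights is due to Combes and Thomas [CT]. Weighted estimates with an error on a bounded region go back to Agmon [A]. A spatial cut-off of the discrete spectral part also appears in [JNS], and the contour representation follows [CO]. The simplification here comes from using different weights on the two sides of each operator. Distance from the defect and distance from the displaced atoms then enter in the same way.

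## 2. Proof

Throughout, $C$ depends only on $j$ and the model constants. The constant $K$ may also depend on the system, including $y,\mu,E$. It never depends on $\beta$, on the sites, or on the parameters $z,p,a,b,N$ below. Write $r_{kn}=|y_k-y_n|$.

The Schur test bounds the norm of a matrix by the supremum of its absolute row and column sums. Since the points $y_k$ are $\mathfrak m$-separated, it gives

$$\|A_{kn}\|\le e^{-\gamma r_{kn}/2}\ \text{ for all }k,n\quad\Longrightarrow\quad\|A\|\le C.\tag{4}$$

In particular $\|H\|$, $\|H^{\rm ref}\|$, $|\mu|$ and $|E|$ are at most $C$.

### 2.1 The essential spectrum

*Proof of (1) for multi-lattices.* Every point of the convex hull of $\Lambda$ lies within some fixed distance $\varrho$ of $\Lambda$. Following the segment from $k$ to $n$ and erasing loops, we can therefore join $k$ to $n$ through distinct sites, in at most $\lceil|k-n|\rceil$ steps of length at most $2\varrho+1$. By Cauchy–Schwarz,

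$$|u_k-u_n|\le \lceil|k-n|\rceil^{1/2}e^{\Upsilon(2\varrho+1)}\|Du\|\le\tfrac12|k-n|+K.\qquad\square$$

**Lemma 1.** $\sigma_{\rm ess}(H)\subset\Sigma$.

*Proof.* By Weyl's theorem, a compact perturbation does not change the essential spectrum, and hence neither does deleting finitely many sites. So it suffices to show that $A=H-H^{\rm ref}$ is compact on $\Lambda\cap\Lambda^{\rm ref}$. The mean value theorem and (1) give, respectively,

$$\|A_{kn}\|\le C|u_k-u_n|,\qquad \|A_{kn}\|\le Ke^{-\gamma\theta|k-n|}.$$

By the first bound and $\|Du\|<\infty$, the part of $A$ with $|k-n|\le t$ is Hilbert–Schmidt. By the second bound and the Schur test, the rest tends to zero in norm as $t\to\infty$. $\square$

### 2.2 The resolvent

Call $z\in\mathbb C$ *allowed* if $z\notin\sigma(H)$ and $\operatorname{dist}(z,\Sigma)\ge\delta/2$. Write $R=R(z)=(H-z)^{-1}$.

For $N>0$ and $p\in\mathbb R^d$, let $\rho_p$ be multiplication by $\rho_p(k)=\min\{|y_k-p|,N\}$. The truncation only serves to keep all operators bounded. Note that $|\rho_p(k)-\rho_p(n)|\le r_{kn}$.

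**Lemma 2.** *There is $c_0\in(0,\gamma/4]$, depending only on the model constants, such that for allowed $z$, $|p|\le N$ and $0\le a\le b\le c_0\delta$,*

$$\|e^{a\rho_p}Re^{-b\rho_p}\|\le\frac8\delta+K(1+\|R\|)\,e^{-(b-a)|p|}.$$

*For the reference crystal, $K=0$.*

*Proof.* Let $\Pi$ be the spectral projection of $H$ for the set $\{\lambda:\operatorname{dist}(\lambda,\Sigma)\ge\delta/4\}$. It has finite rank by Lemma 1. Hence, for some $L$, the indicator $\chi$ of $\{k:|y_k|\le L\}$ satisfies $\|\Pi(1-\chi)\|\le\frac14$. For the reference crystal $\Pi=0$, and we take $\chi=0$.

Split $v=(1-\Pi)v+\Pi\chi v+\Pi(1-\chi)v$. Applying the spectral theorem to the first term gives

$$\|v\|\le\tfrac4\delta\|(H-z)v\|+\|\chi v\|+\tfrac14\|v\|.\tag{5}$$

Let $H_a=e^{a\rho_p}He^{-a\rho_p}$. For $0\le a\le\gamma/4$, the blocks of $H_a-H$ have norm at most

$$he^{-\gamma r_{kn}}(e^{ar_{kn}}-1)\le Ca\,e^{-\gamma r_{kn}/2}.$$

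By (4), we can choose $c_0$ so that $\|H_a-H\|\le\delta/16$ for $a\le c_0\delta$. Apply (5) to $v=e^{a\rho_p}Rf$, which satisfies $(H_a-z)v=e^{a\rho_p}f$. Absorbing $\frac12\|v\|$ on the left gives

$$\boxed{\ \|e^{a\rho_p}Rf\|\le\tfrac8\delta\|e^{a\rho_p}f\|+2\|e^{a\rho_p}\chi Rf\|.\ }\tag{6}$$

First use (6) with centre $0$, exponent $b$, and $f=\chi f$. This gives $\|e^{b\rho_0}R\chi\|\le e^{bL}(8/\delta+2\|R\|)$. The same holds at $\bar z$, so taking adjoints,

$$\|\chi Re^{b\rho_0}\|\le K(1+\|R\|).$$

Now $\rho_p\le|p|+L$ on the support of $\chi$, and $\rho_0+\rho_p\ge|p|$ everywhere. Therefore

$$\|e^{a\rho_p}\chi Re^{-b\rho_p}\|\le e^{a(|p|+L)}\,\|\chi Re^{b\rho_0}\|\,e^{-b|p|}\le K(1+\|R\|)e^{-(b-a)|p|}.$$

A second use of (6), with $e^{-b\rho_p}f$ in place of $f$, proves the lemma. $\square$

### 2.3 Derivatives of the resolvent

Put $\eta=c_0\delta/(2j+1)$ and $r=\max_i|y_\ell-y_{m_i}|$.

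**Lemma 3.** *For allowed $z$,*

$$\|(\partial R)_{\ell\ell}\|\le\Big(C\delta^{-j-1}+K(1+\|R\|)^{j+1}e^{-\eta|y_\ell|}\Big)e^{-\eta r}.$$

*For the reference crystal, $K=0$.*

*Proof.* Moving $y_{m_1},\dots,y_{m_j}$ changes finitely many rows and columns of $H$. Their entries, and the derivatives up to order $\nu$, are summable locally uniformly. So $H$ is $C^\nu$ in operator norm in these variables. Iterating $\partial_iR=-R(\partial_iH)R$ gives

$$\partial R=\sum(-1)^s\,R(\partial_{I_1}H)R\cdots(\partial_{I_s}H)R,\tag{7}$$

summed over the ordered partitions $(I_1,\dots,I_s)$ of $\{1,\dots,j\}$ into nonempty sets.

Take $p=y_\ell$ and $N>\max\{|y_\ell|,r\}$. Define

$$W=e^{\eta\rho_p},\qquad \|A\|_*=\max_{q=0,\dots,2j}\|W^qAW^{-q-1}\|.$$

For $t\le2j+1$ we have

$$A_1\cdots A_tW^{-t}=(A_1W^{-1})(WA_2W^{-2})\cdots(W^{t-1}A_tW^{-t}).$$

Since $W=1$ at the site $\ell$, it follows that

$$\|(A_1\cdots A_t)_{\ell\ell}\|\le\|A_1\|_*\cdots\|A_t\|_*.$$

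It remains to bound the two kinds of factor in (7). By Lemma 2,

$$\|R\|_*\le B:=8/\delta+K(1+\|R\|)e^{-\eta|y_\ell|}.$$

Next let $i\in I$. The block $(\partial_IH)_{kn}$ has norm at most $he^{-\gamma r_{kn}}$, and it vanishes unless $m_i\in\{k,n\}$. In that case

$$q\rho_p(k)-(q+1)\rho_p(n)\le q\,r_{kn}-\rho_p(n)\le(q+1)r_{kn}-|y_\ell-y_{m_i}|.$$

Since $(q+1)\eta\le\gamma/4$, (4) gives $\|\partial_IH\|_*\le Ce^{-\eta|y_\ell-y_{m_i}|}$.

In each term of (7), one of the sets $I_1,\dots,I_s$ contains an index $i$ with $|y_\ell-y_{m_i}|=r$. As $B\ge1$, we obtain $\|(\partial R)_{\ell\ell}\|\le CB^{j+1}e^{-\eta r}$, which implies the claim. $\square$

### 2.4 Proof of the theorem

Shift all energies so that $E=0$. Choose $M\le C$ with $\sigma(H)\cup\Sigma\subset[1-M,M-1]$. By Lemma 1 there is $\varepsilon\in(0,\delta/4]$ with $\sigma(H)\cap[-2\varepsilon,2\varepsilon]\subset\{0\}$.

Let $T_+$ be the triangular contour with vertices $\varepsilon$ and $M\pm\mathrm iM$, and let $T_-=-T_+$. All contours are positively oriented. For $\lambda\in[1-M,M-1]$,

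$$\operatorname{dist}(\lambda,T_\pm)\ge\min\{1,\,|\lambda\mp\varepsilon|/\sqrt2\}.$$

So every $z\in T_\pm$ is allowed and satisfies $\|R(z)\|\le\sqrt2/\varepsilon\le K$. The two triangles have length at most $C$, and together they enclose $\sigma(H)\setminus\{0\}$.

The contour formulas below remain valid, with the same contours, after small moves of the $y_{m_i}$. We may therefore differentiate under the integral.

**Zero temperature.** By the choice of $E$, the triangle $T_-$ encloses exactly the spectrum below $\mu$. Hence

$$G_\ell^\infty=-\frac1{2\pi\mathrm i}\oint_{T_-}2(z-\mu)\operatorname{tr}R(z)_{\ell\ell}\,dz,$$

and Lemma 3 gives (3).

**Finite temperature.** Now $\mu=0$. On the domain $\Omega=\{|\operatorname{Im}z|<|\operatorname{Re}z|+1/\beta\}$ we have $|1+e^{\beta z}|\ge\frac13$. Indeed, if $\beta|\operatorname{Re}z|\le\frac12$, then $\beta|\operatorname{Im}z|<\frac\pi2$ and so $\operatorname{Re}e^{\beta z}>0$. Otherwise $|1+e^{\beta z}|\ge1-e^{-1/2}>\frac13$.

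Since $\Omega$ is star-shaped about $0$, the function $g=g^\beta-g^\beta(0)$ extends holomorphically to $\Omega$, with

$$g(z)=\int_0^z\frac{2\,dw}{1+e^{\beta w}},\qquad |g(z)|\le6|z|.\tag{8}$$

Let $\Gamma$ consist of $T_+$, $T_-$ and, if $0\in\sigma(H)$, the circle $|z|=\tau:=\frac12\min\{\varepsilon,1/\beta\}$. These curves and their interiors lie in $\Omega$, so

$$G_\ell^\beta=N_b\,g^\beta(0)-\frac1{2\pi\mathrm i}\oint_\Gamma g(z)\operatorname{tr}R(z)_{\ell\ell}\,dz.$$

By (8) and Lemma 3, the contribution of the triangles to $\partial G^\beta_\ell$ satisfies (3) with $\kappa_\beta=1$.

On the circle, $z$ is allowed, $\|R\|=1/\tau$ and $|g|\le6\tau$. Its contribution is therefore at most

$$\big(C\tau^2\delta^{-j-1}+K\tau^{1-j}e^{-\eta|y_\ell|}\big)e^{-\eta r}.$$

Since $\tau\le1$ and $\tau^{-1}\le(2/\varepsilon)(1+\beta)$, this proves (3). $\blacksquare$

## 3. Why the two corrections are needed

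This section is not used in the proof.

Take $d=1$, $\Lambda=\Lambda^{\rm ref}=\mathbb Z$ and $N_b=2$. Fix an even $\varphi\in C_c^\infty(-4,4)$ with $\varphi=1$ on $[0,\frac32]$ and $\varphi(\xi)=\xi-1$ on $[2,3]$. Set

$$h_{kk}=\operatorname{diag}(0,4\varphi),\qquad h_{k,k\pm1}=\operatorname{diag}(\varphi,0),$$

and let all other blocks vanish. Then $\Sigma=[-2,2]\cup\{4\}$ and $\mathsf g=2$. The second orbital only supplies the upper edge of the gap.

For the first orbital, bonds of lengths $1$, $1+t$ and $5$ have hopping amplitudes $1$, $t$ and $0$, where $1<t<2$. Stretching finitely many bonds gives an admissible configuration with the same model constants.

**Example 1 (a shallow level).** Stretch the bond $(0,1)$ to length $1+t$. The first orbital has the eigenvalue $\lambda=t+t^{-1}$, with normalised eigenvector

$$\psi_k=\psi_{1-k}=\sqrt{(t^2-1)/2}\;t^{-k}\qquad(k\ge1).$$

The perturbation has only one positive eigenvalue. By min–max, $\lambda$ is simple and is the only spectrum of this orbital above $2$. Fix $\mu\in(2,\lambda)$. For $\ell\ge1$,

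$$G_\ell^\infty=-2\mu-2(\lambda-\mu)\psi_\ell^2=-2\mu-(t+t^{-1}-\mu)(t^2-1)\,t^{-2\ell}.$$

A small move of $y_0$ changes only $t$, with $\partial t/\partial y_0=-1$. Hence $|\partial G^\infty_\ell/\partial y_0|$ is asymptotic to a positive multiple of $\ell\,t^{-2\ell}$.

Since $|y_\ell-y_0|=\ell+t$, the bound (2) with bounded prefactor forces $\eta_1\le2\log t$. This tends to $0$ as $t\downarrow1$, while $\mathsf g$ and the model constants stay fixed. So the exponent $c\min\{1,\mathsf g\}$ cannot hold for all $\mu$ and $y$.

This example also explains why we count $N_b$ among the constants on which $c$ depends, although [OTC] does not list it. Tensor every block with the $n\times n$ all-ones matrix and replace $\mu$ by $n\mu$. This multiplies $\mathsf d$ by $n$, but changes neither the entrywise bounds nor the decay rate.

**Example 2 (a large core).** Let $\mu=3$ and $n\ge4$. Detach the sites $1,\dots,n$ by giving the bonds $(0,1)$ and $(n,n+1)$ length $5$. Give the bonds between these sites length $1+t$, where $2t\cos\frac\pi{n+1}=3$.

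The detached chain has simple eigenvalues, so its eigenpairs depend smoothly on $y_1$. Its top eigenvalue is $\lambda=\mu$, with

$$\psi_k=\sqrt{\tfrac2{n+1}}\,\sin\tfrac{\pi k}{n+1},\qquad \frac{\partial\lambda}{\partial y_1}=-2\psi_1\psi_2.$$

As $\beta\to\infty$, the functions $g^\beta$ and $(g^\beta)'$ stay locally bounded. Also $\beta^{-1}(g^\beta)''(x)$ tends to $-\frac12$ for $x=0$ and to $0$ otherwise. Differentiating the finite eigenfunction expansion of $G_n^\beta$ therefore gives

$$\lim_{\beta\to\infty}\frac1\beta\left|\frac{\partial^2G_n^\beta}{\partial y_1^2}\right|=2\psi_1^2\psi_2^2\psi_n^2\asymp n^{-9}.$$

Since $|y_n-y_1|\ge n-1$, no bound $C\beta e^{-2\eta|y_n-y_1|}$ can hold with $C$ and $\eta>0$ independent of $n$. So the coefficient of $\beta^{j-1}$ in (iii) must depend on $y$.
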